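\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\coef}{\mathcal{A}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cur}{Cur}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\js}{JS}
\DeclareMathOperator{\jck}{JCK}

\theoremstyle{plain}
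\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title[Simple Jordan conformal superalgebras]{A direct classification of simple finite Jordan conformal superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give an elementary proof of the Kac--Retakh classification of simple finite Jordan conformal superalgebras. It uses neither the Tits--Kantor--Koecher construction nor any classification of Lie or Jordan superalgebras.
\end{abstract}

\maketitle

\section*{Introduction}

Conformal superalgebras arose as an algebraic model of operator product expansions, and every variety of algebras has a conformal counterpart. This paper concerns the Jordan variety.

Zelmanov \cite{Zel} proved that a simple finite Jordan conformal algebra is a current algebra, and Kolesnikov \cite{Kol} obtained the analogous result for pseudoalgebras. Kac and Retakh \cite{KR} settled the super case: besides the current superalgebras there are only a series $J_n$ and two exceptions, $\js_1$ and $\jck_4$. We give a new proof of their theorem (Theorem~\ref{main}). Their additional results on pseudoalgebras are not considered here.

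The proof in \cite{KR} is the only earlier one we know. It applies the Tits--Kantor--Koecher construction to the annihilation algebra and then uses the super Cartan--Guillemin theorem, following \cite{BDK,FK}. Next it invokes the Cantarini--Kac classification of simple linearly compact Jordan superalgebras \cite{CK}, which rests on Kac's classification of simple linearly compact Lie superalgebras \cite{K}. Finally, it determines the surjective derivations of each candidate up to conjugacy.

None of these steps is needed below. The only structure theory we quote is that of finite-dimensional Jordan algebras, available since 1951 (Theorem~\ref{classical}). The main point is that in the non-current case the annihilation algebra has a subalgebra of codimension $(0|1)$. Linear growth attaches a scalar $\omega(x,y)$ to every pair of odd elements, and a short computation shows that the form $\omega$ has rank one. This yields two linear functionals whose values on a product are given by universal formulas. Taylor expansion of these functionals embeds the conformal superalgebra in some $J_n$. The two exceptions appear as the only possible proper images.

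Several of the tools have a history. Lemma~\ref{locfin} is a version of the local finiteness of Jordan coalgebras \cite{ACM}, and its proof is the classical argument bounding the length of multiplication operators \cite{Jac}. Lemma~\ref{reconst} is a variant of the reconstruction in \cite{DK}. Lemmas~\ref{taylor} and~\ref{symbol} adapt standard arguments from the theorems of Block and Cartan--Guillemin \cite{Blo,Bla}, and Proposition~\ref{embed} is modelled on the realization theorem of \cite{GS}. The closest work in method is \cite{KMZ,MZ}, where Jordan superalgebras are studied through semisimple quotients of the even part and the derivations given by squares of odd multiplications; see also \cite{SZ}. The embedding of the Cheng--Kac superalgebra in a double comes from \cite{KMZ,KR}. The dual language of coalgebras appears in \cite{BL}, where the theorem of \cite{KR} is taken as known.

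Section~\ref{sec1} collects facts on Jordan superalgebras. Section~\ref{sec2} treats annihilation algebras and describes the examples. The classification is proved in Section~\ref{sec3}.

We work over an algebraically closed field $\FF$ of characteristic zero.

\section{Preliminaries: Jordan superalgebras}\label{sec1}

\subsection{Identities}
Subalgebras and ideals are graded, homomorphisms are even, and a simple superalgebra has nonzero product. We write $|a|$ for the parity of $a$, $L_a$ for left multiplication by $a$, and $[\ ,\ ]$ for the supercommutator.

A {\em Jordan superalgebra} is a supercommutative superalgebra in which
\begin{equation}\label{jordan}
(-1)^{|a||c|}[L_{ab},L_c]+(-1)^{|a||b|}[L_{bc},L_a]+(-1)^{|b||c|}[L_{ca},L_b]=0.
\end{equation}
We use two standard consequences. Every $[L_a,L_b]$ is a derivation, and for even $a,b,c$
\begin{equation}\label{triple}
L_aL_bL_c+L_cL_bL_a+L_{(ac)b}=L_{ab}L_c+L_{bc}L_a+L_{ca}L_b.
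\end{equation}
Note also that $[D,L_a]=L_{Da}$ for any derivation $D$. For odd $x,y$ put $D_{x,y}=L_xL_y+L_yL_x$. This is an even derivation, and \eqref{jordan} gives
\begin{equation}\label{invariance}
D_{ax,y}-D_{x,ay}=[L_a,L_{xy}]\qquad (a\text{ even}).
\end{equation}

\subsection{Finite-dimensional Jordan algebras}
The following facts are due to Albert, Penico and Jacobson; see \cite{Pen,Jac51} or the book \cite{Jac}. By a module we mean a Jordan bimodule.

\begin{theorem}\label{classical}
Let $A$ be a finite-dimensional Jordan algebra with radical $\rad A$.

(a) $A=\fb\oplus\rad A$, where $\fb$ is a semisimple subalgebra, that is, a direct sum of simple unital algebras.

(b) Finite-dimensional modules over $\fb$ are completely reducible.

(c) $\rad A$ acts by zero on every finite-dimensional irreducible $A$-module.
\end{theorem}

\subsection{KKM doubles}\label{doubles}
Let $\wedge(n)$, $n\ge 0$, be the Grassmann algebra on $\xi_1,\dots,\xi_n$. Put $\d_i=\d/\d\xi_i$ and $E=\sum\xi_i\d_i$. The operator $d=d/dt$ is also denoted by a prime. For $A,B\in\wedge(n)[t]$ set
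\begin{equation*}
\{A,B\}=(A-EA)B'-A'(B-EB)+(-1)^{|A|}\sum_i\d_iA\,\d_iB.
\end{equation*}
The {\em Kantor--King--McCrimmon double} of this bracket is $\mP_n=\wedge(n)[t]\oplus\wedge(n)[t]\theta$, with $\theta$ odd and
\begin{gather*}
A\circ B=AB,\qquad A\circ B\theta=AB\theta,\\
A\theta\circ B=(-1)^{|B|}AB\theta,\qquad A\theta\circ B\theta=(-1)^{|B|}\{A,B\}.
\end{gather*}
It is a Jordan superalgebra \cite{KM,CK}; its completion is the $J(1,n)$ of \cite{KR}. Put $u_i=\xi_i\theta$. Then $u_i\circ u_j=\delta_{ij}$, and
\begin{equation}\label{operators}
\begin{aligned}
L_\theta(A+B\theta)&=(-1)^{|B|}B'+(-1)^{|A|}A\theta,\\
L_{u_i}(A+B\theta)&=-(-1)^{|B|}\d_iB+(-1)^{|A|}\xi_iA\theta.
\end{aligned}
\end{equation}
Hence $L_\theta^2=d$, and the derivation $d_i=[L_\theta,L_{u_i}]$ acts on both $A$ and $B$ as $\d_i-\xi_id$. In particular $[d_i,d_j]=-2\delta_{ij}d$. The operator $L_{u_i}^2$ is a projection: it keeps the monomials of $A$ that do not contain $\xi_i$ and the monomials of $B$ that do.

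Let $\chi(A+B\theta)$ and $\tau(A+B\theta)$ be the values of $A$ and $B$, respectively, at $t=\xi_1=\dots=\xi_n=0$. The definition of the product gives, for $X,Y\in\mP_n$,
\begin{equation}\label{universal}
\begin{aligned}
\tau(X\circ Y)&=\chi(X)\tau(Y)+\tau(X)\chi(Y),\\
\chi(X\circ Y)&=\chi(X)\chi(Y)+\tau(X)\tau(Y')-\tau(X')\tau(Y)+\sum_i\tau(d_iX)\tau(d_iY).
\end{aligned}
\end{equation}
For $I=\{i_1<\dots<i_p\}$ put $d_I=d_{i_1}\cdots d_{i_p}$. Up to nonzero factors, the numbers $\chi(d^kd_IX)$ and $\tau(d^kd_IX)$ are the coordinates of $X$ in the monomial basis of $\mP_n$.

\section{Preliminaries: Conformal superalgebras}\label{sec2}

\subsection{Main definitions}
A {\em conformal superalgebra} is a graded $\FF[\d]$-module $R$ with an even bilinear product $a_\lambda b=\sum_j\lambda^j(a_{(j)}b)/j!\in R[\lambda]$ such that
\begin{equation*}
(\d a)_\lambda b=-\lambda\,a_\lambda b,\qquad a_\lambda(\d b)=(\lambda+\d)\,a_\lambda b.
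\end{equation*}
It is {\em finite} if it is finitely generated over $\FF[\d]$. The elements $a_{(j)}b$ span an ideal $R^2$. By the rules above, torsion elements have zero products with $R$. So a simple finite $R$ is a free module, and $R^2=R$.

\subsection{Annihilation algebras}
Let $R=\FF[\d]\otimes V$ with $\dim V<\infty$. Its {\em annihilation algebra} is $\coef(R)=V[t]$, with the following product. For $v\in V$ and $f\in\FF[t]$ put $v[f]=vf$, and extend this notation to $R$ by $(\d a)[f]=-a[f']$. Then
\begin{equation}\label{product}
a[f]\,b[g]=\sum_j\frac1{j!}(a_{(j)}b)[f^{(j)}g].
\end{equation}
Conversely,
\begin{equation}\label{inverse}
(a_{(j)}b)[g]=\sum_i(-1)^i\binom ji\,a[t^{j-i}]\,b[t^ig].
\end{equation}
In particular, $R^2=R$ implies $\coef(R)^2=\coef(R)$.

The conformal superalgebra $R$ is {\em Jordan} if it satisfies the conformal versions of supercommutativity and \eqref{jordan}. We use this only through the standard fact that $\coef(R)$ is then a Jordan superalgebra.

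The operator $d=d/dt$ is a surjective, locally nilpotent derivation of $\coef(R)$. Its kernel is the subalgebra $V$ of {\em constants}. We give $\coef(R)$ the $t$-adic topology, but do not complete it. Thus a subspace is open if it contains some $t^kV[t]$. An open $d$-stable subspace is the whole of $\coef(R)$.

\begin{example}
For a finite-dimensional superalgebra $\fa$, the {\em current} conformal superalgebra $\cur\fa=\FF[\d]\otimes\fa$ has $a_\lambda b=ab$ for $a,b\in\fa$. Its annihilation algebra is $\fa[t]$.
\end{example}

\subsection{Reconstruction}
In this subsection $R$ and $R_1$ are finite and free.

\begin{lemma}\label{reconst}
Suppose that $R_1^2=R_1$. Let $\Phi:\coef(R)\to\coef(R_1)$ be a continuous homomorphism that commutes with $d$ and has dense image. Then $\Phi$ is induced by a surjective homomorphism $\phi:R\to R_1$. In particular, $\Phi$ has a linear right inverse commuting with $d$.
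\end{lemma}

\begin{proof}
By continuity, $\Phi(X)(0)=\sum_k\Phi_k(X^{(k)}(0))$ for finitely many linear maps $\Phi_k:V\to V_1$. Applying this to the derivatives of $X$ gives $\Phi=\sum\Phi_kd^k$. Define an $\FF[\d]$-linear map by $\phi(v)=\sum(-\d)^k\Phi_k(v)$. Then $\Phi(a[f])=\phi(a)[f]$, and $\phi$ is a homomorphism by \eqref{inverse}.

If $\phi(R)$ had smaller rank than $R_1$, it would be killed by a nonzero $\FF[\d]$-linear map $R_1\to\FF[\d]$. The induced continuous map $\coef(R_1)\to\FF[t]$ would be nonzero and would kill the dense image of $\Phi$, which is absurd. So $p(\d)R_1\subset\phi(R)$ for some $p\ne0$. For $a,b\in R_1$ it follows that $p(-\lambda)p(\lambda+\d)\,a_\lambda b$ vanishes in $(R_1/\phi(R))[\lambda]$. The leading coefficient in $\lambda$ of $p(-\lambda)p(\lambda+\d)$ is a nonzero scalar, so $a_\lambda b$ vanishes there too. Hence $R_1=R_1^2\subset\phi(R)$. The last assertion holds because a surjection onto a free module splits.
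\end{proof}

\begin{lemma}\label{taylor}
Let $\fa$ be a finite-dimensional direct sum of simple superalgebras, and let $\pi:\coef(R)\to\fa$ be a surjective homomorphism with open kernel. Then
\begin{equation*}
\hat\pi:\coef(R)\to\fa[t],\qquad \hat\pi(X)=\sum_k\pi(X^{(k)})\frac{t^k}{k!},
\end{equation*}
is induced by a surjective homomorphism $R\to\cur\fa$.
\end{lemma}

\begin{proof}
The map $\hat\pi$ is a continuous homomorphism commuting with $d$, so we only have to show that its image is dense. Let $\fn=\ker\pi$. By the Leibniz rule $\pi(d\fn)$ is an ideal of $\fa$, hence it equals its own square. Its preimage $\fp$ therefore satisfies $\fp=\fn+\fp^2$. This gives $d\fp\subset\fp$, and since $\fp$ is open, $\pi(d\fn)=\fa$.

Thus for every $b\in\fa$ the image of $\hat\pi$ contains elements $b+O(t)$ and $bt+O(t^2)$. As $\fa^2=\fa$, sums of products of these give $bt^k+O(t^{k+1})$ for all $b$ and $k$.
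\end{proof}

\subsection{Examples}
We specify the three non-current examples through their annihilation algebras, using \eqref{product} and \eqref{inverse}. Each of them satisfies $R^2=R$.

\begin{example}
$J_n$ is the conformal superalgebra on $V=\wedge(n)\oplus\wedge(n)\theta$ with $\coef(J_n)=\mP_n$. Its $\lambda$-products are obtained from the product of $\mP_n$ by replacing the derivative of the first factor by $\lambda$ and that of the second by $-\lambda-\d$. These are the formulas of \cite{KR}, written in orthonormal odd variables.
\end{example}

\begin{example}\label{exjs}
For $f\in\FF[t]$ consider the elements
\begin{equation*}
\sS[f]=f+f\xi_1\theta,\qquad \sT[f]=\sqrt{-1}\,(f\theta-f'\xi_1)
\end{equation*}
of $\mP_1$. They satisfy
\begin{equation*}
\sS[f]\circ\sS[g]=2\sS[fg],\qquad \sT[f]\circ\sS[g]=\sT[fg],\qquad \sT[f]\circ\sT[g]=\sS[f'g-fg'].
\end{equation*}
So they span $\coef(\js_1)$, where $\js_1$ is defined by $\sS_\lambda\sS=2\sS$, $\sT_\lambda\sS=\sT$ and $\sT_\lambda\sT=(\d+2\lambda)\sS$.
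\end{example}

\begin{example}\label{exjck}
Fix $c$ with $c^2=-1$. In $\mP_3$ put $\nu=\xi_1\xi_2\xi_3$, $\nu_i=\d_i\nu$, and
\begin{align*}
\sZ[f]&=f+cf'\nu\theta,& \sU_i[f]&=f\xi_i\theta+cf'\nu_i,\\
\sX[f]&=f\theta-cf''\nu,& \sY_i[f]&=f\xi_i-cf\nu_i\theta.
\end{align*}
Multiplication by $\sZ[f]$ multiplies the argument of each of these elements by $f$. The other products are
\begin{align*}
\sU_i[f]\circ\sU_j[g]&=\delta_{ij}\sZ[fg],& \sX[f]\circ\sX[g]&=\sZ[fg'-f'g],\\
\sX[f]\circ\sU_i[g]&=-\sY_i[fg'],& \sY_i[f]\circ\sX[g]&=\sU_i[fg],\\
\sY_i[f]\circ\sU_j[g]&=c\textstyle\sum_k\varepsilon_{ijk}\sY_k[fg],& \sY_i[f]\circ\sY_j[g]&=0,
\end{align*}
where $\varepsilon_{ijk}$ is the alternating symbol. In terms of $\sZ,\sU_i,c\sX,-c\sY_i$ this is the table of the Cheng--Kac superalgebra $JCK(\FF[t],d)$ in \cite[\S4]{CK}. The corresponding conformal superalgebra is $\jck_4$; rescaling $\theta$ by $c$ turns our generators into multiples of those listed in \cite{KR}. The automorphism $\xi_1\mapsto-\xi_1$ of $\mP_3$ interchanges the subalgebras obtained from the two choices of $c$.
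\end{example}

\section{Simple Jordan conformal superalgebras}\label{sec3}

Let $J=\FF[\d]\otimes V$ be a simple finite Jordan conformal superalgebra and put $\mj=\coef(J)$, so that $\mj^2=\mj$. The letters $a,b$ denote even elements of $\mj$, and $x,y,z$ denote odd ones.

Let $W_k$ be the space of linear functionals on $\mj$ that vanish on $t^kV[t]$. Then $W=\bigcup W_k$ is the continuous dual of $\mj$. Operators act on $W$ from the right, by composition. Since the product \eqref{product} involves derivatives of bounded order, there is $r\ge1$ such that
\begin{equation}\label{growth}
\dim W_k=k\dim V,\qquad W_k\,d\subset W_{k+r},\qquad W_kL_X\subset W_{k+r}\quad(X\in\mj).
\end{equation}

\subsection{Current superalgebras}

\begin{lemma}\label{locfin}
Every $\varphi\in W$ lies in a finite-dimensional subspace stable under all $L_a$, $a\in\mj_\ev$.
\end{lemma}

\begin{proof}
Let $Q_p$ be the span of the functionals $\varphi L_{a_1}\cdots L_{a_q}$ with $0\le q\le p$. It is finite-dimensional by \eqref{growth}. In particular $K=\{a\mid\varphi L_a=0\}$ has finite codimension $m$ in $\mj_\ev$. By \eqref{triple}, the class of $\varphi L_{a_1}\cdots L_{a_p}$ modulo $Q_{p-1}$ is an alternating function of $a_1,a_3,a_5,\dots$. It vanishes when $a_1\in K$, so it vanishes identically for $p=2m+1$. Hence $Q_{2m}$ is stable.
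\end{proof}

\begin{lemma}\label{current}
Suppose that a nonzero finite-dimensional graded subspace $Q\subset W$ is stable under all $L_a$ and $D_{x,y}$. Then $J\simeq\cur\fj$ for a simple finite-dimensional Jordan superalgebra $\fj$.
\end{lemma}

\begin{proof}
The operators $L_X$ and $[L_X,L_Y]$, for $X,Y\in\mj$, span a Lie superalgebra $\fs$, and $\fs_\ev$ preserves $Q$. By \eqref{growth}, the annihilator of $Q$ in $\fs_\od$ has finite codimension. Let $s_1,\dots,s_m$ be a basis of a complement. By the Poincar\'e--Birkhoff--Witt theorem, the sum of the spaces $Qs_{i_1}\cdots s_{i_p}$ with $p\ge0$ and $i_1<\dots<i_p$ is stable under $\fs$. It is finite-dimensional, so its annihilator is a proper open ideal of $\mj$.

Enlarge this ideal to a maximal one. The quotient $\fj$ is simple because $\mj^2=\mj$. Lemma~\ref{taylor} gives a surjection $J\to\cur\fj$, which is injective since $J$ is simple.
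\end{proof}

\subsection{A subalgebra of codimension $(0|1)$}
From now on we assume that $J$ is not isomorphic to such a current superalgebra. Then $\mj_\od\ne0$ by the last two lemmas. By Lemma~\ref{locfin}, the $\mj_\ev$-module $\mj_\od$ has an open submodule $N_0$ with irreducible quotient.

Let $\mm$ be the unital associative algebra of operators on $\mj_\od$ generated by the $L_a$, and let $\fm\subset\mm$ be the annihilator of $\mj_\od/N_0$. By Burnside's theorem, $\mm/\fm$ is a full matrix algebra. Write $\rho(a)$ for the class of $L_a$ in $\mm/\fm$. We have $\rho\neq0$, because $\mj_\ev\mj_\od=\mj_\od$. Let $\fn$ be the largest ideal of $\mj_\ev$ contained in $\ker\rho$, and put $\fa=\mj_\ev/\fn$.

\begin{lemma}\label{even}
The ideal $\fn$ is open, $\fa$ is nonzero and semisimple, and the constants $V_\ev$ map onto $\fa$. There is $w\in\mj_\ev$ with $\rho(w)=0$, $\rho(w')=1$ and $w''=0$.
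\end{lemma}

\begin{proof}
The matrix entries of $\rho$ are continuous functionals. By Lemma~\ref{locfin} they generate a finite-dimensional space stable under all $L_a$. Its annihilator in $\mj_\ev$ is an open ideal inside $\ker\rho$, so $\fn$ is open. The kernel of the representation $\rho$ of $\fa$ contains no nonzero ideal, so $\fa$ is semisimple by Theorem~\ref{classical}(c). It is nonzero since $\rho\ne0$.

Let $e$ be the identity of $\fa$. Identity \eqref{jordan} for the triple $e,e,b$ shows that $\rho(e)$ commutes with every $\rho(b)$, so it is a scalar $\gamma$. Identity \eqref{triple} for the triple $e,b,e$ gives $2\gamma^2+1=3\gamma$, so $\gamma\ne0$.

By Lemmas~\ref{taylor} and~\ref{reconst} for $R=J_\ev$, the map $\hat\pi:\mj_\ev\to\fa[t]$ has a right inverse commuting with $d$. It lifts each element of $\fa$ to a constant, and it lifts $\gamma^{-1}et$ to the required $w$.
\end{proof}

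Let $\mathcal D$ be the span of $d$ and of the derivations $[L_a,L_b]$ and $D_{x,y}$. Each $D\in\mathcal D$ acts on $\mm$ by the commutator. The next lemma is where linear growth is essential.

\begin{lemma}\label{symbol}
There is a unique linear function $\omega:\mathcal D\to\FF$ such that
\begin{equation*}
[D,m]\equiv\omega(D)[d,m]\pmod\fm\qquad\text{for all }D\in\mathcal D,\ m\in\fm.
\end{equation*}
\end{lemma}

\begin{proof}
The map $\delta_D:\fm\to\mm/\fm$, $m\mapsto[D,m]+\fm$, is a homomorphism of $\mm$-bimodules. We have $\delta_d\ne0$, since $\delta_d(L_w)=1$. Suppose that $\delta_d$ and $\delta_D$ are linearly independent. Every sub-bimodule of $(\mm/\fm)\otimes\FF^2$ is the tensor product of $\mm/\fm$ with a subspace of $\FF^2$. Hence $(\delta_d,\delta_D)$ is surjective, and there are $m_1,m_2\in\fm$ with
\begin{equation*}
\delta_d(m_1)=\delta_D(m_2)=1,\qquad\delta_d(m_2)=\delta_D(m_1)=0.
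\end{equation*}

Take a nonzero functional $\varphi\in W$ vanishing on $\mj_\ev+N_0$, so that $\varphi\fm=0$. By the Leibniz rule, if $i+j\le k+l$ then $(\ad d)^i(\ad D)^j(m_1^km_2^l)$ is congruent modulo $\fm$ to $k!\,l!$ when $(i,j)=(k,l)$, and to $0$ otherwise. Moving $m_1^km_2^l$ to the left, we get
\begin{equation*}
\varphi\,d^iD^j\,m_1^km_2^l=\delta_{ik}\delta_{jl}\,k!\,l!\,\varphi\qquad(i+j\le k+l).
\end{equation*}
So the functionals $\varphi d^iD^j$ are linearly independent: multiply a linear relation by $m_1^km_2^l$, where $(k,l)$ indexes a nonzero coefficient with $k+l$ maximal. There are $\binom{p+2}2$ of them with $i+j\le p$. By \eqref{growth} they lie in a space of dimension $O(p)$, a contradiction.
\end{proof}

\begin{proposition}\label{rankone}
There are nonzero continuous functionals $\chi$ on $\mj_\ev$ and $\tau$ on $\mj_\od$ such that $\chi(\fn)=0$, $\chi(w')=1$, and
\begin{equation}\label{chitau}
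\tau(ax)=\chi(a)\tau(x),\qquad\chi(xy)=\tau(x)\tau(y')-\tau(x')\tau(y).
\end{equation}
\end{proposition}

\begin{proof}
Consider the symmetric bilinear form $\omega(x,y)=\omega(D_{x,y})$ on $\mj_\od$. The operators $[L_a,L_b]$ belong to $\mm$, so $\omega$ vanishes on them. Hence \eqref{invariance} gives
\begin{equation}\label{selfadj}
\omega(ax,y)=\omega(x,ay).
\end{equation}
The form is not zero. Otherwise every $D=D_{x,y}$ would normalize $\fm$ and therefore preserve $\ker\rho$. Since $\fn+D\fn$ is an ideal of $\mj_\ev$, it would also preserve $\fn$. Lemma~\ref{current} would then apply to the space of functionals vanishing on $\fn+\mj_\od$.

Put $N=\fm\mj_\od\subset N_0$. The quotient $U=\mj_\od/N$ is a nonzero module over $\mm/\fm$, and we denote classes in $U$ by a bar. The derivation $D_{x,y}-\omega(x,y)d$ normalizes $\fm$, so it preserves $N$. This says that
\begin{equation}\label{key}
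\rho(yz)\bar x+\rho(xz)\bar y=\omega(x,y)\,\overline{z'}\qquad(z\in N).
\end{equation}
Since $L_w\in\fm$ and $D_{x,x}w=2x(wx)$, Lemmas~\ref{even} and~\ref{symbol} also give
\begin{equation}\label{wx}
wx\in N,\qquad\overline{(wx)'}=\bar x,\qquad\rho(x(wx))=\tfrac12\omega(x,x).
\end{equation}

First put $x=z$ in \eqref{key}. As $zz=0$ and $\bar z=0$, we get $\omega(z,y)\overline{z'}=0$ for $z\in N$. By \eqref{wx} the linear map $z\mapsto\overline{z'}$ is nonzero on $N$, so the elements with $\overline{z'}\ne0$ span $N$. Thus $\omega(N,\mj_\od)=0$, and $\omega$ is a form on $U$.

Next put $z=wx$ and $P=\rho(yz)$. Formula \eqref{key} for the pairs $(x,y)$ and $(y,y)$ becomes
\begin{equation}\label{twoeq}
P\bar x=\omega(x,y)\bar x-\tfrac12\omega(x,x)\bar y,\qquad P\bar y=\tfrac12\omega(y,y)\bar x.
\end{equation}
By \eqref{selfadj} we have $\omega(P\bar x,\bar y)=\omega(\bar x,P\bar y)$, that is,
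\begin{equation*}
\omega(x,y)^2=\omega(x,x)\,\omega(y,y).
\end{equation*}
So $\omega$ has rank one. By \eqref{selfadj} its kernel is a submodule of $U$, of codimension one. Therefore the matrix algebra $\mm/\fm$ is $\FF$, and $\chi=\rho$ is a scalar function. Choosing $y$ with $\omega(y,y)\ne0$ in the second equation of \eqref{twoeq}, we see that every $\bar x$ is a multiple of $\bar y$. Hence $\dim U=1$ and $N=N_0$.

Write $\omega(x,y)=2\tau(x)\tau(y)$. Then $\ker\tau=N_0$ is open, and the first formula in \eqref{chitau} holds. For $z\in N$, formula \eqref{key} with $y=x$ gives $\chi(xz)=\tau(x)\tau(z')$ whenever $\tau(x)\ne0$, and hence for all $x$. So the difference of the two sides of the second formula is a skew-symmetric form that descends to $U$. It is zero because $\dim U=1$.
\end{proof}

We extend $\chi$ by zero to $\mj_\od$, and $\tau$ by zero to $\mj_\ev$.

\subsection{Embedding in a double}

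\begin{proposition}\label{embed}
For some $n\ge0$ there is a continuous homomorphism $\Phi:\mj\to\mP_n$, commuting with $d$, whose image $\ms$ satisfies $\theta\in\ms$ and $u_1,\dots,u_n\in\ms+\FF1$.
\end{proposition}

\begin{proof}
We first construct derivations of $\mj$ that behave like the $d_i$ of Section~\ref{doubles}.

The functional $\tau$ does not vanish on the constants. Indeed, choose $x$ with $\tau(x)\ne0$ and $\tau(x^{(j)})=0$ for all $j\ge1$. Put $a_0=w'$ and choose even $a_j$ with $a_{j+1}'=a_j$. The finite sum $\sum_j(-1)^ja_jx^{(j)}$ has zero derivative, and by \eqref{chitau} the value of $\tau$ on it is $\tau(x)$.

By Lemma~\ref{even} and Theorem~\ref{classical}(a), some semisimple subalgebra $\fb\subset V_\ev$ maps onto $\fa$. By Theorem~\ref{classical}(b), the $\fb$-submodule $V_\od\cap\ker\tau$ of $V_\od$ has a complement. So there is an odd constant $\vartheta$ with
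\begin{equation*}
\tau(\vartheta)=1,\qquad b\vartheta=\chi(b)\vartheta\quad(b\in\fb).
\end{equation*}
The symmetric form $q(a,b)=\chi(ab)-\chi(a)\chi(b)$ on $\mj_\ev$ factors through $\fa$. Hence we can choose $b_1,\dots,b_n\in\fb$ forming an orthonormal basis of $\mj_\ev$ modulo the kernel of $q$. Define derivations of $\mj$ by
\begin{equation*}
d_i=[L_\vartheta,L_{b_i}],\qquad\epsilon=L_\vartheta^2.
\end{equation*}
They commute with $d$. From the definitions and \eqref{chitau},
\begin{equation}\label{di}
d_i\vartheta=0,\qquad d_ib_j=\delta_{ij}\vartheta,\qquad\tau(d_ia)=q(b_i,a).
\end{equation}
The first two equalities give $[d_i,d_j]=-[L_\vartheta,L_{d_ib_j}]=-2\delta_{ij}\epsilon$. The third gives $q(a,b)=\sum_i\tau(d_ia)\tau(d_ib)$. Together with \eqref{chitau}, this shows that {\em the formulas \eqref{universal} hold in $\mj$}. Moreover, \eqref{chitau} gives $\tau L_\vartheta=\chi$ and $\chi L_\vartheta=\tau d$. Therefore
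\begin{equation}\label{epsd}
\tau\epsilon=\tau d,\qquad\chi\epsilon=\chi d.
\end{equation}

Let $H$ be the unital associative superalgebra with a central even generator $\epsilon$, odd generators $d_1,\dots,d_n$, and relations $[d_i,d_j]=-2\delta_{ij}\epsilon$. It is spanned by the monomials $\epsilon^kd_I$. It acts on $\mj$, and it acts on $\mP_n$ with $\epsilon=d$. In both cases the generators act by derivations.

Let $\varphi$ stand for either $\chi$ or $\tau$. For $X\in\mj$, \eqref{epsd} gives $\varphi(\epsilon^kd_IX)=\varphi(d^kd_IX)$, which is zero for large $k$. By the description of coordinates in Section~\ref{doubles}, there is a unique $\Phi(X)\in\mP_n$ such that
\begin{equation*}
\varphi(h\Phi(X))=\varphi(hX)\qquad\text{for all }h\in H\text{ and }\varphi\in\{\chi,\tau\}.
\end{equation*}
The map $\Phi$ is even, continuous and $H$-linear. It commutes with $d$, because
\begin{equation*}
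\varphi(h\Phi(X'))=\varphi(dhX)=\varphi(\epsilon hX)=\varphi(h\,\Phi(X)').
\end{equation*}

Now consider the span of the elements $\Phi(XY)-\Phi(X)\circ\Phi(Y)$. By the Leibniz rule it is an $H$-submodule of $\mP_n$. Since \eqref{universal} holds in both superalgebras, it is killed by $\chi$ and $\tau$. So all coordinates of its elements vanish, and $\Phi$ is a homomorphism.

Finally, the common kernel of $d,d_1,\dots,d_n$ in $\mP_n$ is $\FF1+\FF\theta$. By \eqref{di} and parity, $\Phi(\vartheta)=\theta$ and $\Phi(b_i)-u_i\in\FF1$.
\end{proof}

\subsection{The classification}
It remains to find the possible images. This is a computation inside $\mP_n$.

\begin{proposition}\label{images}
Let $\ms\subset\mP_n$ be a subalgebra with $d\ms=\ms$, $\theta\in\ms$ and $u_1,\dots,u_n\in\ms+\FF1$. Then, up to the automorphism $\xi_1\mapsto-\xi_1$, it is $\mP_n$, or $\coef(\js_1)\subset\mP_1$, or $\coef(\jck_4)\subset\mP_3$.
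\end{proposition}

\begin{proof}
The subalgebra $\ms$ is stable under $L_\theta$, $L_{u_i}$ and $d_i$. We will use the following observation, which is immediate by induction on the degree in $t$:

\smallskip
$(*)$ If $\mk_1\subset\mk_2$ are subspaces of $\mP_n$ with $d\mk_i=\mk_i$, and they contain the same constants, then $\mk_1=\mk_2$.
\smallskip

{\em Case 1: $1\notin\ms$.} Here $n\neq0$, for otherwise $t\theta\in\ms$ and $\theta\circ t\theta=1$. Choose $\alpha_i\in\FF$ with $u_i+\alpha_i\in\ms$. Modulo $\ms$, the product $(u_i+\alpha_i)\circ(u_j+\alpha_j)$ equals $\delta_{ij}-\alpha_i\alpha_j$. So $\alpha_i\alpha_j=\delta_{ij}$, which forces $n=1$. After changing the sign of $\xi_1$ if necessary, $s=1+\xi_1\theta\in\ms$.

The constants of $\ms$ are $\FF s+\FF\theta$, since any further constant would give $1\in\ms$ (note that $\xi_1\circ\theta=s-1$). Since $d\ms=\ms$, the subalgebra contains $ts+\alpha$ for some $\alpha\in\FF$. Multiplying by $s$, we get $ts\in\ms$. In the notation of Example~\ref{exjs}, the powers of $ts$ and $s$ span all $\sS[f]$, and $L_\theta\sS[f]$ is a nonzero multiple of $\sT[f]$. By $(*)$, $\ms=\coef(\js_1)$.

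\smallskip
{\em Case 2: $1\in\ms$.} Now all $u_i$ lie in $\ms$. If all $\xi_i$ lie in $\ms$, then $\ms$ contains every constant, and $\ms=\mP_n$ by $(*)$. So assume that some $\xi_i$ is not in $\ms$.

Put $\nu=\xi_1\cdots\xi_n$ and $\nu_i=\d_i\nu$. Take an even element of $\ms$ with derivative $1$, apply the projection $L_{u_1}^2\cdots L_{u_n}^2$, and subtract a scalar. We obtain
\begin{equation*}
Z=t+c\,\nu\theta\in\ms\quad(c\in\FF),\qquad\eta_i=-d_iZ=\xi_i-c\,\nu_i\theta\in\ms.
\end{equation*}
By our assumption $c\ne0$, so $n$ is odd by parity. Also $n\ne1$, since for $n=1$ we could subtract $cu_1$ from $Z$. For $i\ne j$,
\begin{equation*}
\eta_i\circ\eta_j=\xi_i\xi_j+c^2\sum_k\d_k\nu_i\,\d_k\nu_j.
\end{equation*}
The sum has degree $2n-4$ in the odd variables. It vanishes for $n\ge5$ and equals $\xi_i\xi_j$ for $n=3$. Unless $n=3$ and $c^2=-1$, we therefore get $\xi_j=d_i(\xi_i\xi_j)\in\ms$ for every $j$, contrary to our assumption.

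So $n=3$ and $c^2=-1$. In the notation of Example~\ref{exjck}, $Z=\sZ[t]$, and its powers together with $1$ span all $\sZ[f]$. By \eqref{operators},
\begin{equation*}
L_{u_i}\sZ[f]=\sU_i[f],\qquad L_\theta\sZ[f]=\sX[f],\qquad d_i\sZ[f]=-\sY_i[f'].
\end{equation*}
Thus $\ms\supset\coef(\jck_4)$.

Suppose that the inclusion is strict. By $(*)$, $\ms$ contains a homogeneous constant outside $\coef(\jck_4)$. Subtracting a combination of $1,u_i,\theta,\eta_i$, we may take it to be $A+B\theta\ne0$, where $A,B\in\wedge(3)$ have no terms of degree less than $2$. If $A\ne0$, applying $L_\theta$ gives $\pm A\theta$, so we may assume $A=0$. The projections $L_{u_i}^2$ separate the monomials of $B$, and $d_i(\nu\theta)=\nu_i\theta$. Hence $\nu_i\theta\in\ms$ for some $i$. Then $\ms$ contains $\xi_i=\eta_i+c\nu_i\theta$, and also $L_{u_j}(\nu_i\theta)=\pm\xi_k$ whenever $\{i,j,k\}=\{1,2,3\}$. This again contradicts our assumption, so $\ms=\coef(\jck_4)$.
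\end{proof}

\begin{theorem}[Kac--Retakh]\label{main}
Every simple finite Jordan conformal superalgebra is isomorphic to one of the following:
\begin{enumerate}
\item $J_n$ with $n\ge0$;
\item $\js_1$;
\item $\jck_4$;
\item $\cur\fj$, where $\fj$ is a simple finite-dimensional Jordan superalgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $J$ is not of type (4), and let $\Phi$ be the homomorphism of Proposition~\ref{embed}. Its image $\ms$ satisfies $d\ms=\ms$, because $d$ is surjective on $\mj$. By Proposition~\ref{images} we may assume that $\ms=\coef(R)$, where $R$ is $J_n$, $\js_1$ or $\jck_4$. The topology of $\coef(R)$ is the one induced from $\mP_n$, since in Examples~\ref{exjs} and~\ref{exjck} each argument $f$ is a coefficient of the corresponding element. Lemma~\ref{reconst} now gives a surjective homomorphism $J\to R$. It is an isomorphism because $J$ is simple.
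\end{proof}

\end{document}
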